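\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HP}{\mathbb HP}
\newcommand{\OP}{\mathbb OP}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathfrak B}
\newcommand{\T}{\mathbf T}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lema}[prop]{Lemma}
\newtheorem*{teosin}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\title{Tube formulas for valuations in quaternionic and octonionic space forms}
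\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Solanes and Trillo found the tube formulas of the invariant valuations of real and complex space forms. We obtain tube formulas for all invariant valuations of the remaining rank one symmetric spaces and of their flat analogues. In quaternionic space forms of every dimension we construct an explicit basis of invariant valuations and, for nonzero curvature, an explicit basis that diagonalizes the tube formulas. We also decide in which of these spaces the formulas can be put in the form they have in the complex case.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $A_t$ be the set of points within distance $t$ of a set $A$. For a convex body in euclidean space, Steiner's formula says that $\vol(A_t)$ is a polynomial in $t$. Its coefficients are, up to constants, the intrinsic volumes of $A$. Weyl and Federer extended this, for small $t$, to submanifolds and to sets of positive reach. Gray and Vanhecke \cite{GV} computed volumes and integrated mean curvatures of tubes in rank one symmetric spaces. Recently, Bernig, Faifman and Kotrbat\'y \cite{BFK} computed volumes of tubes in Lie groups.

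Solanes and Trillo \cite{ST} replaced the volume by an arbitrary smooth valuation $\mu$. They constructed \emph{tubular operators} $\T_t$ such that $\mu(A_t)=\T_t\mu(A)$ for $A$ compact of positive reach and $t$ small. Their main theorem gives a basis of the invariant valuations of the complex space form $\C P^n_\lambda$ that splits into blocks $\sigma_0,\dots,\sigma_a$ with
\begin{equation}\label{eq:ST}
\T_t\sigma_k=\sum_{j=0}^a\phi^\lambda_{a,k,j}(t)\,\sigma_j,
\end{equation}
where $\sin_\lambda t=\sin(\sqrt\lambda t)/\sqrt\lambda$, $\cos_\lambda t=\cos(\sqrt\lambda t)$ and
\[
\phi^\lambda_{a,k,j}=\sum_{h}(-\lambda)^{j-h}\binom{a-j}{k-h}\binom jh\sin_\lambda^{k+j-2h}\cos_\lambda^{a-k-j+2h}.
\]
They prove it by conjugating $\partial=\frac d{dt}\big|_0\T_t$ to $\Lambda-\lambda L$, where $\Lambda,L$ are the $\mathfrak{sl}_2$-operators of hermitian integral geometry \cite{BF}.

This leaves the quaternionic space forms $\HP^n_\lambda$ and the octonionic planes $\OP^2_\lambda$, where less is known even for $\lambda=0$. Bernig \cite{BeQ} gave a combinatorial formula for the dimension of $\Val^{Sp(n)Sp(1)}$, and Bernig and Solanes \cite{BS} found a basis for $n=2$. We know of no earlier basis for general $n$. Bernig and Voide \cite{BV} showed that $\dim\Val^{Spin(9)}=143$, and Kotrbat\'y and Wannerer \cite{KW} determined a basis and the convolution on this space, which governs the flat tube formulas. As we recall it, Trillo's thesis \cite{Tr} treats the subspace of Federer valuations of $\HP^n_\lambda$, which arises from the volume of tubes. We have not been able to consult it, and we claim no novelty for that subspace.

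\medskip
Our main result covers all invariant valuations. Define Laurent polynomials $A_k(w),C_k(w)$, equal to zero for $k<0$, by
\[
\sum_kA_ks^k=\prod_{i=-2}^2\frac1{1-w^is},\qquad \sum_kC_ks^k=\prod_{i=-1}^1\frac1{1-w^is}.
\]

\begin{teosin}
Let $n\ge2$ and $\lambda\in\R$. The space of invariant valuations of $\HP^n_\lambda$ is spanned by the volume and by explicit valuations $\sigma_{k,b}$. Here $k\in\{0,\dots,n-1\}^4$, and $\sigma_{k,b}$ depends linearly on an exterior $3$-form $b$ in six generators $\beta_a,\gamma_a$.
\begin{enumerate}[i)]
\item The tube formulas are
\begin{equation}\label{eq:main}
\T_t\sigma_{k,b}=\sum_{l}\Big(\prod_{i=0}^3\phi^\lambda_{n-1,k_i,l_i}(t)\Big)\sigma_{l,b_t},
\end{equation}
where $b_t$ is obtained from $b$ by the substitution
\[
\beta_a\mapsto\cos_{4\lambda}(t)\beta_a+\sin_{4\lambda}(t)\gamma_a,\qquad
\gamma_a\mapsto\cos_{4\lambda}(t)\gamma_a-4\lambda\sin_{4\lambda}(t)\beta_a.
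\]
\item The volume and an explicit family of linear combinations of the $\sigma_{k,b}$, the same for all $\lambda$, form a basis. It has $\binom{n+4}4+4\binom{n+2}4$ elements.
\item For $\lambda\ne0$ there is an explicit basis in which $\T_t$ is diagonal. Its eigenvalues are the powers $w^j$ of $w=e^{2\sqrt{-\lambda}\,t}$, with multiplicities $m_j$ given by
\begin{equation}\label{eq:trace}
\sum_jm_jw^j=(w^3+w^{-3})A_{n-1}+(w+1+w^{-1})A_{n-2}+C_n.
\end{equation}
\end{enumerate}
\end{teosin}

In $\OP^2_\lambda$ we give the tube formulas of a spanning family made of eighteen blocks and the volume, and we compute all the $m_j$ (Theorem \ref{teo:oct}). There we do not extract a basis from the family. Instead, for $\lambda\neq0$, Proposition \ref{prop:normal} gives a normal form for the eigenvaluations.

The Solanes--Trillo theorem does not carry over verbatim. For $\lambda\ne0$, a basis with blocks of the form \eqref{eq:ST} exists in $\HP^n_\lambda$, $n\ge2$, exactly when $n\in\{2,4,6,10\}$, and it does not exist in $\OP^2_\lambda$. In none of these spaces is $\partial$ conjugate to $\Lambda-\lambda L$ (Corollary \ref{cor:verbatim}). We finish by computing the spectrum of $\partial$ on the two exceptional spheres.

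On differential forms, $\T_t$ is given by Jacobi fields, as in \cite{GV}. The difficulty lies in describing the invariant forms and the many relations among the valuations they define. We encode the forms by covariants of a $3\times3$ matrix. The relations then degenerate to a system of differential equations with constant coefficients, and the Cauchy data of this system span the valuations. A positivity argument of Akizuki--Nakano type gives the matching lower bound for the dimension.

\section{Background}

\subsection{Valuations}
Let $M$ be a complete, connected, oriented riemannian manifold of dimension $N$. Let $\pi\colon SM\to M$ be its sphere bundle, $\alpha$ the contact form and $T$ the Reeb field. All forms are complex valued. A smooth valuation is a functional
\[
\mu(A)=\val{\omega,\eta}(A)=\int_{N(A)}\omega+\int_A\eta,\qquad \omega\in\Omega^{N-1}(SM),\ \eta\in\Omega^N(M),
\]
where $N(A)$ is the normal cycle. The Rumin differential $D\omega$ is the unique form $d(\omega+\alpha\wedge\xi)$ that is a multiple of $\alpha$. By \cite{BB}, $\mu=0$ if and only if both $\Delta_\mu:=D\omega+\pi^*\eta$ and the fibre integrals of $\omega$ vanish.

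We recall from \cite[\S4]{ST} that $\T_t\val{\omega,0}$ is obtained by pulling $\omega$ back under the geodesic flow, and that
\[
\partial\val{\omega,\eta}=\val{i_T(d\omega+\pi^*\eta),0}.
\]
It follows that $\partial\mu=\val{i_T\Delta_\mu,0}$ and $\Delta_{\partial\mu}=\mathcal L_T\Delta_\mu$.

Let $(M,G)$ be isotropic, that is, $G$ is a group of isometries transitive on $SM$. We take $G$ connected. Let $K\supset H$ be the stabilizers of a point and of a unit vector $v$ at that point. Every invariant valuation is given by invariant forms \cite[\S2]{BFS}. For compact $G$, Alesker's filtration \cite{Al} and averaging give $\dim\V(M)^G=\dim\Val^K$. On $\V(M)^G$ we have $\T_t=\exp(t\partial)$, and the kernel of $\mu\mapsto\Delta_\mu$ is $\C\chi$.

Let $\A^k$ be the space of invariant $k$-forms on $SM$ annihilated by $i_T$. Define $d_H$ on $\A$ by $d=d_H+\alpha\wedge\mathcal L_T$. Then
\begin{equation}\label{eq:square}
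d_H^2=-d\alpha\wedge\mathcal L_T,\qquad \val{d_H\theta,0}=0\quad(\theta\in\A^{N-2}).
\end{equation}
Multiplication by $d\alpha$ is a bijection $\A^{N-2}\to\A^N$. For $\omega\in\A^{N-1}$ we have
\begin{equation}\label{eq:rumin}
D\omega=\alpha\wedge(\mathcal L_T\omega+d_H\theta),\qquad\text{where }d_H\omega=d\alpha\wedge\theta.
\end{equation}
We call $\omega\in\A^{N-1}$ primitive if $d\alpha\wedge\omega=0$.

\subsection{Quaternionic and octonionic space forms}\label{sub:spaces}
Let $M$ be $\HP^n_\lambda$, $n\geq2$, or $\OP^2_\lambda$, with sectional curvatures between $\lambda$ and $4\lambda$. For $\lambda\ne0$, $G$ is the connected isometry group. For $\lambda=0$ it is $K\ltimes\R^N$, where $K$ is $Sp(n)Sp(1)$ or $Spin(9)$. In all cases $\mathfrak g=\mathfrak k\oplus\R^N$. The bracket $\R^N\times\R^N\to\mathfrak k$ is proportional to $\lambda$, and the other brackets do not depend on $\lambda$. We write $\V_\lambda=\V(M)^G$.

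We have $v^\perp=E_1\oplus E_2$, where the Jacobi operator is $\lambda$ on $E_1$ and $4\lambda$ on $E_2$. In the quaternionic case we put $m=n-1$. Then $H=Sp(m)Sp(1)$, $E_1=\mathbb H^m$ and $E_2=\operatorname{Im}\mathbb H$. In the octonionic case $H=Spin(7)$, $E_1$ is the spin representation and $E_2=\R^7$.

Let $U=\C x\oplus\C y$, with the symplectic form $[x,y]=1$. For $e\in v^\perp$, let $e\otimes x$ and $e\otimes y$ be the corresponding horizontal and vertical covectors on $SM$. Then
\[
\A=\E^H,\qquad \E={\textstyle\bigwedge}(E_1\otimes U)\otimes{\textstyle\bigwedge}(E_2\otimes U),\qquad d\alpha=\sum_e(e\otimes y)\wedge(e\otimes x),
\]
where $e$ runs over an orthonormal basis. Put $P=\A^{N-1}/d\alpha\wedge\A^{N-3}$. For $\omega\in\E$, let $\cl(\omega)\in P$ be the class of the $H$-average of its part of degree $N-1$. We write $\val\omega$ or $\val{\cl(\omega)}$ for the resulting valuation. Thus $\V_\lambda=\val P+\C\vol$. The group $SL(U)\times SL(U)$ acts on the two factors of $\E$. It commutes with $H$ and fixes $d\alpha$, so it acts on $P$.

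Let $S=\C s_1\oplus\C s_2$, with $[s_1,s_2]=1$. For $\xi\in U$, let $(e\otimes s_1)^\xi$ be the operator of exterior multiplication by $e\otimes\xi$. Let $(e\otimes s_2)^\xi$ be the antiderivation $e'\otimes\xi'\mapsto\langle e,e'\rangle[\xi,\xi']$. Extending linearly, we get the Clifford relations
\begin{equation}\label{eq:clifford}
\{(e\otimes s)^\xi,(e'\otimes s')^{\xi'}\}=-\langle e,e'\rangle[s,s'][\xi,\xi'].
\end{equation}
The Lefschetz $\mathfrak{sl}_2$ of $d\alpha$ integrates to an action of $SL(S)$ on $\E$, for which these operators are equivariant. Its invariants are the primitive forms of middle degree. Hence $P^*$ is the space of $H\times SL(S)$-invariant functionals on $\E$.

\section{Tube formulas in isotropic spaces}

\subsection{The tubular operator on invariant forms}
Define $g_t^\lambda\in SL(U)$ by
\[
g^\lambda_tx=\cos_\lambda(t)x+\sin_\lambda(t)y,\qquad g^\lambda_ty=\cos_\lambda(t)y-\lambda\sin_\lambda(t)x.
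\]
The functions in \eqref{eq:ST} are the matrix coefficients of $g^\lambda_t$ on $V^{(a)}=\operatorname{Sym}^aU$, in the basis $\binom akx^ky^{a-k}$ \cite[\S5.1]{ST}.

\begin{prop}\label{prop:flow}
For $\omega\in\E$ we have $\T_t\val\omega=\val{(g_t^\lambda,g_t^{4\lambda})\,\omega}$.
\end{prop}
\begin{proof}
Follow the geodesic flow at time $t$ by the transvection that brings the image of $v$ back to $v$. The transvection lies in $G$ and induces parallel transport along the geodesic. So the differential at $v$ of the composite map sends the initial data of a Jacobi field to its data at time $t$, read in a parallel frame. The Jacobi equation gives the stated matrices.
\end{proof}

For $\lambda\ne0$ put
\[
\xi_\pm=y\pm\sqrt{-\lambda}\,x,\qquad\eta_\pm=y\pm2\sqrt{-\lambda}\,x.
\]
The generator of the flow has the eigenvalue $\pm\sqrt{-\lambda}$ on $E_1\otimes\xi_\pm$ and $\pm2\sqrt{-\lambda}$ on $E_2\otimes\eta_\pm$. Some element of $H$ acts as $-1$ on $E_1$ and as $1$ on $E_2$. Hence the eigenvalues of $\mathcal L_T$ on $\A$ are of the form $2j\sqrt{-\lambda}$ with $j\in\mathbb Z$. We call $j$ the \emph{weight}.

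\begin{lema}\label{lema:lambda}
The dimension of $\V_\lambda$ does not depend on $\lambda\in\R$. For $\lambda\ne0$ we have $\V_\lambda=\val P+\C\chi$, and $\partial$ is diagonalizable. The multiplicity $m_j$ of $2j\sqrt{-\lambda}$ is the same for all $\lambda\neq0$, and $m_j=m_{-j}$.
\end{lema}
\begin{proof}
By the Chern--Gauss--Bonnet theorem, $\chi\in c\lambda^{N/2}\vol+\val P$. Here $c\ne0$, because the compact space has nonzero Euler characteristic. So for $\lambda\neq0$ we have $\V_\lambda=\val P+\C\chi$, and this space is spanned by eigenvectors.

Rescaling the horizontal covectors, including $\alpha$, by $\sqrt\lambda$ identifies the invariant de Rham complexes for the parameters $1$ and $\lambda$. It therefore identifies the images $\V_1/\C\chi$ and $\V_\lambda/\C\chi$ of $\Delta$, and it rescales $\mathcal L_T$ by $\sqrt\lambda$. Also $\dim\V_1=\dim\Val^K=\dim\V_0$. Finally, complex conjugation in $\V_1$ gives $m_j=m_{-j}$.
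\end{proof}

\subsection{Eigenspaces of the derivative operator}

\begin{prop}\label{prop:euler}
Let $(M,G)$ be any isotropic space such that $\mathcal L_T$ is diagonalizable on $\A$, with eigenspaces $\A_a$. For $a\neq0$, the generalized $a$-eigenspace of $\partial$ on $\V(M)^G$ consists of eigenvectors and has dimension $\dim\A_a^{N-1}-\dim\A_a^{N-2}$.
\end{prop}
\begin{proof}
This space lies in the image of $\partial$, so it equals $\val{\A_a^{N-1},0}$. If $\omega\in\A_a^{N-1}$ defines the zero valuation, then $\omega=-d_H\theta/a$ by \eqref{eq:rumin}. By \eqref{eq:square}, the space is therefore $\A_a^{N-1}/d_H\A_a^{N-2}$. Moreover $d_H$ is injective on $\A_a^{N-2}$, since $d_H^2=-a\,d\alpha\wedge$ is.
\end{proof}

Return to the spaces of \S\ref{sub:spaces}. Write $\mathfrak g=\mathfrak h\oplus\R v\oplus\mathfrak q$, where $\mathfrak q$ is the sum of $v^\perp$ and of the orthogonal complement of $\mathfrak h$ in $\mathfrak k$. Then $\E=\bigwedge\mathfrak q_\C^*$. The operator $d_H$ is the restriction to $\A$ of the antiderivation of $\E$ dual to the projected bracket $\mathfrak q\times\mathfrak q\to\mathfrak q$, which we also call $d_H$. It commutes with $\operatorname{ad}v$. For $\lambda\ne0$, comparing eigenvalues gives $d_H=d'+d''$, where $d'$ maps
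\begin{equation}\label{eq:dprime}
E_2\otimes\eta_+\to{\textstyle\bigwedge^2}(E_1\otimes\xi_+),\qquad E_1\otimes\xi_-\to(E_1\otimes\xi_+)\wedge(E_2\otimes\eta_-)
\end{equation}
and kills $E_1\otimes\xi_+$ and $E_2\otimes\eta_-$. The same holds for $d''$ with all signs reversed.

\begin{prop}\label{prop:normal}
Let $\lambda\ne0$ and $j\ge0$. Let $\mathcal K_j$ be the space of primitive $\omega\in\A^{N-1}$ of weight $j$ with $d''\omega=0$. Then $\omega\mapsto\val\omega$ is an isomorphism from $\mathcal K_j$ onto the part of weight $j$ of $\V_\lambda/\C\chi$.
\end{prop}
\begin{proof}
By rescaling we may take $\lambda=1$. Declare $E_1\otimes\xi_+$ and $E_2\otimes\eta_+$ to be of type $(1,0)$. Then $d\alpha$ is a positive $(1,1)$-form, and $d',d''$ have types $(1,0),(0,1)$.

Suppose that $0\neq\omega\in\mathcal K_j$ and $D\omega=0$. Let $\omega_0$ be the nonzero component of $\omega$ of type $(p,q)$ with $p$ minimal. By \eqref{eq:rumin} there is $\theta$ of type $(p,q-1)$ with
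\[
d'\omega_0=d\alpha\wedge\theta,\qquad 2ij\,\omega_0+d''\theta=0.
\]
We have $(d\alpha)^2\wedge\theta=d'(d\alpha\wedge\omega_0)=0$, so $\theta$ is primitive too. Put $r=N-1$. Stokes' theorem gives
\[
2ij\int_{SM}\alpha\wedge\omega_0\wedge\bar\omega_0=(-1)^{r-1}\int_{SM}\alpha\wedge\theta\wedge\bar\theta\wedge d\alpha.
\]
By the pointwise Hodge--Riemann relations, the first integral is a positive multiple of $i^{q-p}(-1)^{r(r-1)/2}|\omega_0|^2$. The second is a positive multiple of $i^{q-p-1}(-1)^{(r-1)(r-2)/2}|\theta|^2$. Hence $j|\omega_0|^2+c|\theta|^2=0$ with $c>0$, so $j=0$ and $\theta=0$.

Then $\omega_0$ is closed and descends to the manifold of oriented geodesics. This is an adjoint orbit of the compact group $G$, so it has no cohomology in the odd degree $r$. Thus the integral of $\omega_0\wedge\bar\omega_0$ over it vanishes, a contradiction. This proves injectivity.

Conversely, $\mu\mapsto i_T\Delta_\mu$ embeds the part of weight $j$ of $\V_1/\C\chi$ into the space of primitive $d_H$-closed forms of weight $j$. The component with minimal $p$ of such a form is $d''$-closed. Filtering by $p$, we see that this space has dimension at most $\dim\mathcal K_j$.
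\end{proof}

\section{A model space for tube formulas}

\subsection{Covariants of a matrix}
Let $\sigma_1,\sigma_2,\sigma_3\in\mathfrak{su}(2)$ be the quaternion units, with $\sigma_1=\operatorname{diag}(i,-i)$ and $\sigma_1\sigma_2=\sigma_3$. For a scalar $\tau$ and a $3\times3$ matrix $X$ put
\[
Z=\tau+\sum_{a,I}X_{aI}\,\sigma_a\otimes\sigma_I.
\]
These are all the symmetric endomorphisms of $\C^4=\C^2\otimes\C^2$, for the product of the two symplectic forms. Fix an orthonormal basis that diagonalizes the $\sigma_a\otimes\sigma_a$. If $X=\operatorname{diag}(x_1,x_2,x_3)$, then $Z$ is diagonal with entries
\[
z_0=\tau+x_1+x_2+x_3,\qquad z_a=\tau+2x_a-(x_1+x_2+x_3)\quad(a=1,2,3).
\]
Let $R_m$ be the span of the products of $m$ minors of $Z$, the empty minor $1$ included. It is stable under differentiation.

Put $p=\tr XX^T$, $q=\det X$ and $u=2\tr\big((XX^T)^2\big)-p^2$. The elementary symmetric functions of the eigenvalues of $Z$ lie in $R_1$ and are
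\[
e_1=4\tau,\quad e_2=6\tau^2-2p,\quad e_3=4\tau^3-4\tau p+8q,\quad e_4=\tau^4-2\tau^2p+8\tau q+u.
\]
Let $I_m$ be the space of polynomials of degree at most $m$ in $e_1,\dots,e_4$. Write $\partial_{aI}=\partial/\partial X_{aI}$ and $\grad=(\partial_{aI})$, and put
\[
B_2=-\tfrac14\grad e_2,\quad B_3=\tfrac18\grad e_3,\quad B_4=\tfrac14\grad e_4,\quad W=XX^T-\tau^2.
\]
These matrices have entries in $R_1$. For $W$ this follows from $\sum_I\partial_{aI}\partial_{bI}e_4=24W_{ab}+2e_2\delta_{ab}$.

Let $SO(3)\times SO(3)$ act by $X\mapsto OXO'^T$. An \emph{equivariant triple} $(\varphi,F,\rho)$ consists of three polynomial functions of $(\tau,X)$: an invariant scalar $\varphi$, a symmetric matrix $F$ that transforms like $XX^T$, and a matrix $\rho$ that transforms like $X$.

\begin{lema}\label{lema:cov}
The equivariant triples with entries in $R_m$ are exactly those with $\varphi\in I_m$ and
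\begin{equation}\label{eq:expansion}
F=f_0+f_1W+f_2W^2,\qquad \rho=r_2B_2+r_3B_3+r_4B_4,
\end{equation}
where $f_k\in I_{m-k}$ and $r_k\in I_{m-1}$. The coefficients are unique. The triple is determined by the values of $\varphi,F_{11},\rho_{11}$ at diagonal $X$.
\end{lema}
\begin{proof}
Every real $X$ is equivalent to a diagonal one. A diagonal $X$ is fixed by the pairs $(O,O)$ with $O$ diagonal, so $F$ and $\rho$ are diagonal there. Permuting the coordinates cyclically gives the last assertion.

On diagonal matrices, elements of $R_m$ have degree at most $m$ in each $z_i$. The group induces all permutations of the $z_i$. So $\varphi\in I_m$. The entries $F_{11}$ and $\rho_{11}$ are symmetric in $z_0,z_1$ and in $z_2,z_3$. Under exchange of these two pairs, $F_{11}$ is even and $\rho_{11}$ is odd. With $\nu=\binom{m+2}2$, the spaces of possible $F$ and $\rho$ thus have dimensions at most
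\[
\binom{\nu+1}2=\binom{m+4}4+\binom{m+3}4+\binom{m+2}4,\qquad\binom\nu2=3\binom{m+3}4.
\]
The maps \eqref{eq:expansion} attain these bounds, since $1,W,W^2$ are linearly independent at a generic point, and so are $B_2,B_3,B_4$.
\end{proof}

\subsection{A system of differential equations}
Given $F$ and $\rho$, we put
\begin{equation}\label{eq:h}
h_{ab}=F_{ab}-\sum_{c,I}\epsilon_{abc}\rho_{cI}\sigma_I,\qquad\nabla_a=\sum_I\sigma_I\partial_{aI}.
\end{equation}
For two equivariant triples $(\varphi,F,\rho)$ and $(\varphi',F',\rho')$, consider the system
\begin{equation}\label{eq:system}
\sum_a\nabla_ah_{ac}=0,\qquad\nabla_ah'_{ac}=\nabla_ch'_{aa}\ \ (a\ne c),\qquad\nabla_a\varphi'=0.
\end{equation}
There is no summation in the second equation. These operators are of the kind found in Baston's quaternionic complexes \cite{Ba}. We define the \emph{Cauchy data} of the two triples to be the following nine polynomials in the $e_k$:
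\begin{equation}\label{eq:data}
\begin{gathered}
\varphi;\qquad f_0|_{e_4=0},\quad f_1-r_3,\quad f_2,\quad r_2;\\
f_0'|_{e_3=e_4=0},\quad r_2',\quad r_3'|_{e_3=0};\qquad\varphi'|_{e_2=e_3=e_4=0}.
\end{gathered}
\end{equation}

\begin{prop}\label{prop:unique}
A solution of \eqref{eq:system} with zero Cauchy data is zero.
\end{prop}
\begin{proof}
The system and the data are linear over $\C[\tau]$. Dividing a nonzero solution by a power of $\tau$, we see that it suffices to prove vanishing at $\tau=0$. There the coefficients in \eqref{eq:expansion} are polynomials in $p,q,u$, and
\begin{gather*}
B_2=X,\qquad B_3=\cof X,\qquad B_4=2XX^TX-pX,\\
\grad f=2(\partial_pf)B_2+(\partial_qf)B_3+4(\partial_uf)B_4\qquad\text{for }f=f(p,q,u).
\end{gather*}
The algebraic identities below can be checked on diagonal matrices. Clearly $\varphi=\varphi'=0$.

\emph{Step 1: $h=0$.} We have $F=f_0+f_1XX^T$ and $\rho=f_1B_3+r_4B_4$, where $u$ divides $f_0$. With $X_a=\sum_IX_{aI}\sigma_I$, the part of $h_{ab}$ containing $f_1$ is $-f_1X_aX_b$. Since $f_1$ is invariant,
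\begin{equation}\label{eq:eulerop}
-\sum_a\nabla_a(f_1X_aX_c)=\big((2p\partial_p+3q\partial_q+4u\partial_u+8)f_1\big)X_c.
\end{equation}
Put $(Y\times Y')_{aI}=\sum\epsilon_{abc}\epsilon_{IJL}Y_{bJ}Y'_{cL}$ and $\curl=\grad\times$. By \eqref{eq:eulerop}, the first equation of \eqref{eq:system} implies that $\grad f_0+\curl(r_4B_4)$ is a multiple of $B_2$. We have $\curl B_4=-8B_3$ and
\begin{gather*}
B_2\times B_4=-2qB_2,\qquad B_4\times B_4=4qB_4-2uB_3,\\
B_3\times B_4=\tfrac u2B_2-2qB_3-\tfrac p2B_4.
\end{gather*}
The coefficients of $B_3$ and $B_4$ give
\[
\partial_qf_0=(2q\partial_q+8u\partial_u+8)r_4,\qquad4\partial_uf_0=(\tfrac p2\partial_q-16q\partial_u)r_4.
\]
The first of these equations, at $u=0$, shows that $u$ divides $r_4$. Eliminating $f_0$ gives
\[
(24q\partial_q+32u\partial_u+80)\,\partial_ur_4=\tfrac p2\,\partial_q^2r_4.
\]
Looking at the lowest power of $u$, we get $r_4=0$. Then $f_0=0$, and $f_1=0$ by \eqref{eq:eulerop}.

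\emph{Step 2: $\rho'=0$.} We drop the primes. Now $\rho=r_3B_3+r_4B_4$, where $q$ divides $r_3$. The scalar part of the second equation says that the matrix $\mathcal D\rho=(\sum_I\partial_{aI}\rho_{bI})_{ab}$ is diagonal at every $X$. By equivariance it is a scalar matrix. Put $W_1=2XX^T-p$ and $W_2=B_3B_3^T$. Modulo scalar matrices,
\begin{gather*}
\mathcal DB_3=0,\qquad\mathcal DB_4\equiv3W_1,\qquad B_2B_3^T\equiv0,\qquad B_3B_4^T=qW_1,\\
B_2B_4^T\equiv\tfrac p2W_1+2W_2,\qquad B_4B_4^T\equiv\tfrac u2W_1.
\end{gather*}
As $1,W_1,W_2$ are generically independent, we obtain
\[
\partial_qr_3+4\partial_pr_4=0,\qquad4q\partial_ur_3+(p\partial_p+q\partial_q+2u\partial_u+3)r_4=0.
\]
Suppose $r_4\neq0$. Since $q$ divides $r_3$, the first equation shows that $r_3$ has smaller degree in $p$ than $r_4$. The top power of $p$ in the second equation then gives a contradiction. So $r_4=0$, and hence $r_3=0$.

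\emph{Step 3: $F'=0$.} The $\sigma_c$-component of the second equation is now $\partial_{ac}F_{ac}=\partial_{cc}F_{aa}$. Restrict it to diagonal $X$, and write $F_a=F_{aa}$ and $\partial_c=\partial/\partial x_c$. Computing the left side from \eqref{eq:expansion} gives
\[
(x_c^2-x_a^2)\,\partial_cF_a=x_c(F_c-F_a).
\]
So $F_3$ determines $F_1$ and $F_2$, and $x_a\partial_cF_a=x_c\partial_aF_c$. Eliminating $F_1$ and $F_2$ yields
\begin{align}
\big((x_1^2-x_2^2)\partial_1\partial_2+x_1\partial_2-x_2\partial_1\big)F_3&=0\quad\text{on }x_3=0,\label{eq:epd1}\\
\big((x_1^2-x_3^2)\partial_1\partial_3+x_1\partial_3-3x_3\partial_1\big)F_3&=0.\label{eq:epd2}
\end{align}
On the line $x_1=x_2$, $x_3=0$ we have $q=u=0$, so $F_3=f_0=0$ there. If $F_3|_{x_3=0}=(x_1-x_2)^k\psi$ with $k\geq1$, then \eqref{eq:epd1} gives $2k^2x_1\psi=0$ on that line. Hence $F_3|_{x_3=0}=0$. If $F_3=x_3^k\psi$ with $k\ge1$, then \eqref{eq:epd2} gives $(x_1\partial_1+1)\psi=0$ on $x_3=0$, so $x_3$ divides $\psi$. Hence $F_3=0$ and $F=0$.
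\end{proof}

\section{Tube formulas in $\HP^n_\lambda$ and $\OP^2_\lambda$}

\subsection{Tube formulas in quaternionic space forms}
Let $J_1,J_2,J_3=J_1J_2$ be the complex structures at the base point, and let $j_a=J_av\in E_2$. Put
\[
\beta_a=j_a\otimes x,\qquad\gamma_a=j_a\otimes y,\qquad\kappa=\sum_a\beta_a\wedge\gamma_a,
\]
and write $\beta_{123}=\beta_1\wedge\beta_2\wedge\beta_3$, and similarly $\gamma_{123}$. Let $\Theta$ be the volume element of $E_1\otimes x$ with $\alpha\wedge\Theta\wedge\beta_{123}=\pi^*d\vol$.

We have $E_1\otimes\C=\C^{2m}\otimes\C^2$, a product of two symplectic spaces, with $J_a$ acting as $\sigma_a$. So $Z$ acts on the symplectic space $E_1\otimes S=\C^{2m}\otimes\C^4$ as $\tau+\sum X_{aI}J_a\otimes\sigma_I$. With $e$ running over an orthonormal basis of $E_1$, define
\[
K^\xi(Z)=\frac12\sum_e\Big(\big(Z(e\otimes s_2)\big)^\xi(e\otimes s_1)^\xi-\big(Z(e\otimes s_1)\big)^\xi(e\otimes s_2)^\xi\Big)
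\]
and
\[
\Psi(Z)=\exp\big(K^y(Z)\big)\,\Theta\in{\textstyle\bigwedge}(E_1\otimes U).
\]
The map $\Psi$ is $H\times SL(S)$-equivariant. For $Z=\operatorname{diag}(z_0,\dots,z_3)$ we write $\Psi(z)$.

\begin{lema}\label{lema:psi}
\begin{enumerate}[i)]
\item The map $\ell\mapsto\ell\circ\Psi$ is an isomorphism from the dual of $\bigwedge(E_1\otimes U)^{Sp(m)}$ onto $R_m$.
\item There is an $SL(U)$-equivariant linear map $(V^{(m)})^{\otimes4}\to\bigwedge(E_1\otimes U)$ that sends $\bigotimes_i(x+z_iy)^m$ to $\Psi(z)$.
\end{enumerate}
\end{lema}
\begin{proof}
The operators $\zeta^x$, $\zeta\in E_1\otimes S$, kill $\Theta$. So, by \eqref{eq:clifford}, applying the operators $\zeta^y$ to $\Theta$ identifies $\bigwedge(E_1\otimes S)$ with $\bigwedge(E_1\otimes U)$. Tensor a symplectic basis of $\C^{2m}$ with our basis of $\C^4$. This gives a symplectic basis $a_{ri},b_{ri}$ of $E_1\otimes S$, in which
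\[
K^y(Z)=\sum_{r=1}^m\sum_{i,j=0}^3Z_{ij}\,b_{ri}^ya_{rj}^y.
\]
For fixed $r$, the coefficients of the exponential of the inner sum are the minors of $Z$, up to sign. So the coefficients of $\Psi$ span $R_m$. By the first fundamental theorem for the symplectic group, the invariants in $\bigwedge(\C^{2m}\otimes\C^4)$ are generated by those of degree two. These are the commuting elements $K^y(Z)$. Thus the $\Psi(Z)$ span the invariants, which proves i).

The action of $\mathfrak{sl}(U)$ is the sum of $4m$ commuting copies of $\mathfrak{sl}_2$, one for each plane $\langle a_{ri},b_{ri}\rangle$. Each is generated by $Y_{ri}=b_{ri}^ya_{ri}^y$ and $b_{ri}^xa_{ri}^x$. For each copy, $\Theta$ and $Y_{ri}\Theta$ span a standard representation, in which they play the roles of $x$ and $y$. Since $\Psi(z)=\prod_{r,i}(1+z_iY_{ri})\Theta$, we get ii).
\end{proof}

\begin{defi}
For $b\in\bigwedge^3(E_2\otimes U)$ put $\Phi_b(z)=\cl(\Psi(z)\wedge b)$. Define the valuations $\sigma_{k,b}$ by
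\[
\val{\Phi_b(z)}=\sum_{k\in\{0,\dots,m\}^4}\sigma_{k,b}\prod_{i=0}^3z_i^{m-k_i}.
\]
\end{defi}

We also define two equivariant triples with values in $P$. Put $\varphi=\cl(\Psi\wedge\gamma_{123})$, $\varphi'=\cl(\Psi\wedge\beta_{123})$ and
\begin{align*}
[s,h_{ab}s']&=\cl\big(\Psi\wedge(j_a\otimes s)^x(j_b\otimes s')^x\gamma_{123}\big),\\
[s,h'_{ab}s']&=\cl\big(\Psi\wedge(j_a\otimes s)^y(j_b\otimes s')^y\beta_{123}\big).
\end{align*}
By skew symmetry, $h$ and $h'$ have the form \eqref{eq:h}. Evaluating at $s_1,s_2$ gives, for diagonal $Z$,
\begin{equation}\label{eq:six}
\begin{aligned}
\varphi&=\Phi_{\gamma_{123}},&F_{11}&=\Phi_{\beta_1\wedge\gamma_2\wedge\gamma_3},&\rho_{11}&=\tfrac i2\Phi_{\gamma_1\wedge\kappa},\\
\varphi'&=\Phi_{\beta_{123}},&F'_{11}&=-\Phi_{\gamma_1\wedge\beta_2\wedge\beta_3},&\rho'_{11}&=\tfrac i2\Phi_{\beta_1\wedge\kappa}.
\end{aligned}
\end{equation}

We say that $b$ has \emph{level} $k$ if it is a combination of products of $k$ operators $(j_a\otimes s)^x$ applied to $\gamma_{123}$. The forms of odd degree in $\bigwedge(E_2\otimes U)$ make up the levels $0,2,4,6$. These are spanned by the forms used to define $\varphi,h,h',\varphi'$, respectively. Since $N-1$ is odd and $Sp(m)$ acts trivially on $E_2$, Lemma \ref{lema:psi} i) gives the following.

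\begin{lema}\label{lema:dual}
Applying $\ell\in P^*$ to the two triples above identifies $P^*$ with the space of pairs of equivariant triples with entries in $R_m$.\qed
\end{lema}

\begin{teo}\label{teo:tube}
For every $\lambda$, the $\sigma_{k,b}$ and the volume span $\V_\lambda$. Formula \eqref{eq:main} holds, and
\[
\T_t\vol=\vol+\int_0^t\T_s\,\sigma_{(m,m,m,m),\beta_{123}}\,ds.
\]
\end{teo}
\begin{proof}
By Lemmas \ref{lema:dual} and \ref{lema:cov}, the coefficients of \eqref{eq:six} span $P$. Proposition \ref{prop:flow} and Lemma \ref{lema:psi} ii) give \eqref{eq:main}. Finally, $\partial\vol=\val{\Theta\wedge\beta_{123}}$.
\end{proof}

\subsection{A basis of invariant valuations}
\begin{defi}
Expand the two $P$-valued triples as in \eqref{eq:expansion}. Let $\B\subset P$ be the family of the coefficients of the nine polynomials \eqref{eq:data}. There is one for each monomial in the $e_k$ allowed by Lemma \ref{lema:cov}.
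\end{defi}

The elements of $\B$ are linear combinations, independent of $\lambda$, of the coefficients of \eqref{eq:six}. Each comes from the part of some degree $d$ in $Z$ of a component of some level $k$. So each is an eigenvector of the diagonal torus of $SL(U)\times SL(U)$. Counting monomials gives
\begin{equation}\label{eq:count}
|\B|+1=\binom{n+4}4+4\binom{n+2}4.
\end{equation}

For $s\in S$ and $\xi,\eta\in U$ put
\[
Q_s(\xi^2\otimes\eta)=\sum_{a,I}K^\xi(J_a\otimes\sigma_I)\,(j_a\otimes\sigma_Is)^\eta.
\]
Extend this linearly to $V^{(2)}\otimes U$, and write $Q=Q_{s_1}$. These operators commute with $H$. They are equivariant under $SL(U)\times SL(U)$ and under $SL(S)$. By the latter, $Q(\xi^2\otimes\eta)$ has degree one and commutes with $d\alpha\wedge$. It is therefore a sum of products of two exterior multiplications and one contraction, all anticommuting. So it is an antiderivation, and it kills $d\alpha$.

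\begin{lema}\label{lema:dH}
There is $c\ne0$ such that $d_H=c\,Q(\vartheta_\lambda)$ for all $\lambda$, where
\[
\vartheta_\lambda=(y^2-\lambda x^2)\otimes x-xy\otimes y.
\]
For $\lambda\neq0$, $d''$ is a nonzero multiple of $Q(\xi_-^2\otimes\eta_+)$.
\end{lema}
\begin{proof}
Let $\lambda\neq0$. The representation $E_2$ occurs once in $E_1\otimes E_1$. So the $H$-equivariant antiderivations of the form \eqref{eq:dprime} make up a plane, and those that kill $d\alpha$ make up a line. This line contains $d'$ and $Q(\xi_+^2\otimes\eta_-)\neq0$. Arguing in the same way for $d''$, we get
\[
d_H=c_+Q(\xi_+^2\otimes\eta_-)+c_-Q(\xi_-^2\otimes\eta_+).
\]
Since $[\mathfrak k,\mathfrak k]\subset\mathfrak k$, the form $d_H\beta_a$ has no purely vertical part. So $c_+=-c_-$. Now
\begin{equation}\label{eq:theta}
\xi_-^2\otimes\eta_+-\xi_+^2\otimes\eta_-=4\sqrt{-\lambda}\,\vartheta_\lambda,
\end{equation}
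so $d_H=c\,Q(\vartheta_\lambda)$. The constant $c$ is determined by the purely vertical part of $d_H\gamma_a$. This is the curvature of the Hopf fibration of the unit sphere, which is nonzero and independent of $\lambda$. The case $\lambda=0$ follows by continuity.
\end{proof}

\begin{prop}\label{prop:span}
Suppose that the coefficient of $y^2\otimes x$ in $\vartheta\in V^{(2)}\otimes U$ is nonzero. Then
\[
P=\operatorname{span}\B+\cl\big(Q(\vartheta)\A^{N-2}\big).
\]
\end{prop}
\begin{proof}
The asserted property of $\vartheta$ is open. It is invariant under scaling, and under the diagonal torus because the torus preserves $\operatorname{span}\B$. These operations bring $\vartheta$ arbitrarily close to $y^2\otimes x$. So we may assume $\vartheta=y^2\otimes x$, and we omit it from the notation.

Let $\ell\in P^*$ vanish on the right side. As a functional on $\E$, it is $H\times SL(S)$-invariant, so $\ell\circ Q_s=0$ for all $s$. Since $K^y(J_a\otimes\sigma_I)\Psi=\partial_{aI}\Psi$, this means that
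\begin{equation}\label{eq:relation}
\sum_{a,I}\partial_{aI}\,\ell\big(\Psi\wedge(j_a\otimes\sigma_Is)^xb\big)=0\qquad\text{for all }s\text{ and }b.
\end{equation}
We write this in terms of the triples of $\ell$. The forms $b=(j_c\otimes s')^x\gamma_{123}$ give exactly the first equation of \eqref{eq:system}. The forms $b=(j_a\otimes s')^y\beta_{123}$ give the third. For $b=(j_a\otimes s_1)^y(j_a\otimes s_2)^y(j_c\otimes s')^y\beta_{123}$, relation \eqref{eq:clifford} gives
\[
[s,\nabla_as_1][s_2,h'_{ac}s']-[s,\nabla_as_2][s_1,h'_{ac}s']+[s,\nabla_cs']\,h'_{aa}=0.
\]
Since $[s_2,s'']s_1-[s_1,s'']s_2=-s''$ for all $s''\in S$, this is the second equation. The Cauchy data vanish because $\ell(\B)=0$. By Proposition \ref{prop:unique}, $\ell=0$.
\end{proof}

For $\lambda\ne0$ define $g=(g_1,g_2)\in SL(U)\times SL(U)$ by
\[
g_1x=\xi_+,\quad g_1y=\frac{\xi_-}{2\sqrt{-\lambda}},\qquad g_2x=\eta_+,\quad g_2y=\frac{\eta_-}{4\sqrt{-\lambda}}.
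\]
By Lemma \ref{lema:psi} ii), $g$ acts on $\Phi_b(z)$ by substitution in $b$ and in $\bigotimes_i(x+z_iy)^m$. The next theorem completes the proof of the one in the introduction.

\begin{teo}\label{teo:basis}
For every $\lambda$, the family $\val\B\cup\{\vol\}$ is a basis of $\V_\lambda$. For $\lambda\ne0$, so is $\val{g\B}\cup\{\chi\}$. If $\omega\in\B$ has degree $d$ and level $k$, then
\[
\T_t\val{g\omega}=e^{2(2m-d+k-3)\sqrt{-\lambda}\,t}\,\val{g\omega}.
\]
The multiplicities are given by \eqref{eq:trace}.
\end{teo}
\begin{proof}
Both families span. For the first, apply Proposition \ref{prop:span} to $\vartheta_\lambda$, and use Lemma \ref{lema:dH} and \eqref{eq:square}. For the second, apply it to $g^{-1}\vartheta_\lambda$, as \eqref{eq:theta} allows, and use Lemma \ref{lema:lambda}.

Under $g$, the forms $\Theta$ and $\gamma_{123}$ acquire the weights $2m$ and $-3$. Each $K^y$ lowers the weight by one, and each $(j_a\otimes s)^x$ raises it by one. This gives the eigenvalues.

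It remains to bound $m_j$ from below. Take $\lambda=1$ and $j\ge0$. The wedge product identifies the primitive forms with $P^*$. By Stokes' theorem, the $d''$-closed ones correspond to the functionals that kill the image of $d''$. After composing with $g$, these are the solutions $\ell$ of \eqref{eq:relation}, by Lemma \ref{lema:dH}. A functional of degree $d$ and level $k$ corresponds to a form of weight $d-2m+3-k$.

Count a covariant of degree $d$ by $w^{d-2m}$. By Lemma \ref{lema:cov}, the spaces of $\varphi$, $F$ and $\rho$ have the characters
\[
A_m,\qquad\mathcal F=A_m+A_{m-1}+A_{m-2},\qquad\mathcal R=(w+1+w^{-1})A_{m-1}.
\]
Equation \eqref{eq:relation} does not mix levels. We produce solutions at three of them, using Lemma \ref{lema:dual}.

At level $0$ there is no condition. This contributes $w^3A_m$.

At level $2$ the condition is the first equation of \eqref{eq:system}. Its scalar part is an equivariant vector. At a diagonal $X$ this vector is fixed by all diagonal rotations, so it vanishes. The remaining part is a covariant of the same kind as $\rho$, with entries in $R_m$ and of degree $d-1$. So the contribution is, coefficientwise, at least
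\[
w(\mathcal F+\mathcal R)-w^2\mathcal R=\mathcal R+wC_m.
\]
Here we used $C_m=A_m-(w^2+w^{-2})A_{m-1}+A_{m-2}$.

At level $4$, start from the functional $\ell'$ whose only nonzero component is a homogeneous $\varphi'\in I_m$ of degree $d$. The $Q_s$ anticommute, so $\ell=\ell'\circ Q_{s_1}Q_{s_2}$ is an invariant functional that solves \eqref{eq:relation}. By \eqref{eq:clifford} it has $h'_{ab}=\pm\nabla_a\nabla_b\varphi'$. Its weight is $d-2m-3$. Suppose $\ell=0$. Then $\varphi'$ is killed by the Laplacian and by the $2\times2$ minors of the matrix $\grad$, hence by $p(\grad)$, $q(\grad)$ and $u(\grad)$. A nonzero homogeneous $f\in\C[p,q,u]$ has $\bar f(\grad)f>0$. So $\varphi'$ depends only on $\tau$, and $d\le m$. In nonnegative weights, the contribution is therefore at least $w^{-3}A_m$.

We have $C_n=wC_m+1+w^{-1}+\dots+w^{-n}$. Adding $\chi$ and applying Proposition \ref{prop:normal}, we find that $m_j$ is at least the coefficient of $w^j$ in the right side of \eqref{eq:trace}, for $j\ge0$. By symmetry this holds for all $j$. Setting $w=1$ gives
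\[
\dim\V_1\ge2\binom{n+3}4+3\binom{n+2}4+\binom{n+2}2=\binom{n+4}4+4\binom{n+2}4.
\]
By \eqref{eq:count} and Lemma \ref{lema:lambda}, all these inequalities are equalities, and both spanning families are bases.
\end{proof}

In particular, for $\lambda\neq0$ the stable valuations (those with $\partial\mu=0$) have as a basis $\chi$ and the $\val{g\omega}$ with $d=2m+k-3$. For $\lambda=0$ we get a closed form for the dimensions computed in \cite{BeQ}.

\begin{cor}
$\displaystyle\sum_r\dim\Val_r^{Sp(n)Sp(1)}w^{2n-r}=A_n+(w+2+w^{-1})A_{n-2}$.
\end{cor}
\begin{proof}
An element of $\B$ of degree $d$ and level $k$ gives a valuation homogeneous of degree $4m-d+k/2$. The data from $\varphi,f_0,f_0',\varphi'$ and the volume together contribute $A_n$. To see this, sort the monomials of degree $n$ in five variables by the last variable that occurs. The data $f_1-r_3,f_2,r_2$ contribute $(w+1)A_{n-2}+wA_{n-3}$. Those from $r_2',r_3'$ contribute $(w^{-1}+1)A_{n-2}-wA_{n-3}$.
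\end{proof}

\subsection{Tube formulas in octonionic planes}
The group $SL(S)$ acts on each of the two factors of $\E$. A primitive form of middle degree pairs equal types $V^{(\ell)}$ in the two factors. This gives a decomposition $P=\bigoplus_\ell P_\ell$.

\begin{teo}\label{teo:oct}
In $\OP^2_\lambda$, the $SL(U)\times SL(U)$-module $P_\ell$ is the sum of one copy of $V^{(a)}\otimes V^{(b)}$ for each of the following pairs $(a,b)$, and it is zero for other $\ell$:
\begin{align*}
\ell=0:&\quad(8,7),\ (0,7),\ (4,5),\ (0,5),\ (4,3),\ (0,1);\\
\ell=2:&\quad(6,5),\ (4,5),\ (2,5),\ (4,3),\ (2,3),\ (0,3),\ (2,1);\\
\ell=4:&\quad(4,3),\ (2,3),\ (2,1),\ (0,1);\\
\ell=6:&\quad(2,1).
\end{align*}
In each block put $\sigma_{k,l}=\val{\binom akx^ky^{a-k}\otimes\binom blx^ly^{b-l}}$. These valuations and the volume span $\V_\lambda$, and
\[
\T_t\sigma_{k,l}=\sum_{i,j}\phi^\lambda_{a,k,i}(t)\,\phi^{4\lambda}_{b,l,j}(t)\,\sigma_{i,j}.
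\]
The first block can be normalized so that $\T_t\vol=\vol+\int_0^t\T_s\sigma_{8,7}\,ds$. For $\lambda\ne0$ the nonzero multiplicities $m_j=m_{-j}$ are
\[
(m_0,\dots,m_{11})=(13,15,11,11,8,8,3,4,2,1,1,1).
\]
\end{teo}
\begin{proof}
We use skew Howe duality for $(O(r),\mathfrak{so}_4)$ \cite{Ho}. It states that, under $O(r)\times SL(U)\times SL(S)$,
\[
{\textstyle\bigwedge}(\C^r\otimes U)=\bigoplus_{c_1\ge c_2\ge0,\ c_1+c_2\le r}\Gamma_{c_1,c_2}\otimes V^{(c_1-c_2)}\otimes V^{(r-c_1-c_2)},
\]
where $\Gamma_{c_1,c_2}$ is the irreducible representation whose Young diagram has columns $c_1,c_2$. Write $a\ell$ for $V^{(a)}\otimes V^{(\ell)}\oplus V^{(\ell)}\otimes V^{(a)}$, with only one summand if $a=\ell$.

For $E_1$, only the terms with $c_1+c_2$ even matter, because of the centre of $Spin(7)$. Apply the triality automorphism that turns $Spin(7)$ into the standard subgroup of $Spin(8)$. The highest weights attached to the symbols become the following, where a bar denotes a minus sign:
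\begin{gather*}
08:0000,\quad26:1100,\quad06:1111,\quad04:2200,\quad24:2110,\quad02:311\bar1,\\
44:2000,\,111\bar1,\qquad22:3100,\,221\bar1,\qquad00:4000,\,222\bar2.
\end{gather*}
The interlacing rule for $\mathfrak{so}_7\subset\mathfrak{so}_8$ now gives the multiplicity spaces of all $Spin(7)$-types that occur in $\bigwedge(E_2\otimes U)$:
\[
\begin{array}{c|c|l||c|c|l}
\text{type}&E_2&E_1&\text{type}&E_2&E_1\\\hline
000&07&08,44,00&210&41&04,24,22\\
100&61&26,44,22,00&211&23&24,02,22\\
110&25&26,24,22&220&03&04\\
111&43&06,24,02,44&221&21&22\\
200&05&04,44,22,00&222&01&00
\end{array}
\]
Consider a type with $E_2$-entry $\ell'b$, where $\ell'$ is even, and a summand $V^{(a)}\otimes V^{(\ell)}$ of its $E_1$-entry. It contributes $V^{(a)}\otimes V^{(b)}$ to $P_\ell$ if $\ell=\ell'$, and nothing to $P$ otherwise. This gives the list. The tube formulas follow from Proposition \ref{prop:flow}. The form $i_T\pi^*d\vol$ is a highest weight vector of the block $(8,7)$, which gives the formula for the volume.

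By the Clebsch--Gordan rule, the same summand contributes $\min(\ell,\ell')+1$ copies of $V^{(a)}\otimes V^{(b)}$ to $\A^{15}$. It contributes $\min(\ell,b)+1$ copies of $V^{(a)}\otimes V^{(\ell')}$ to $\A^{14}$. The weights of $V^{(a)}\otimes V^{(b)}$ are $(k-a/2)+(2l-b)$, for $0\le k\le a$ and $0\le l\le b$. Adding up, the weight spaces have the following dimensions:
\[
\begin{array}{c|cccccccccccc}
j&0&1&2&3&4&5&6&7&8&9&10&11\\\hline
\A^{15}&168&162&137&109&75&50&27&15&6&3&1&1\\
\A^{14}&158&147&126&98&67&42&24&11&4&2&0&0
\end{array}
\]
Proposition \ref{prop:euler} gives $m_j$ for $j\ne0$. Since $\dim\V_\lambda=143$ by \cite{BV} and Lemma \ref{lema:lambda}, we get $m_0=13$.
\end{proof}

\subsection{Comparison with complex space forms}
\begin{cor}\label{cor:verbatim}
Let $\lambda\ne0$ and $n\ge2$. The space $\V_\lambda$ has a basis made of blocks of the form \eqref{eq:ST} for $\HP^n_\lambda$ if and only if $n\in\{2,4,6,10\}$. It has none for $\OP^2_\lambda$. In neither family is $\partial$ conjugate to $\Lambda-\lambda L$ for an $\mathfrak{sl}_2$-structure on $\Val^K$ in which $\Val_r^K$ has weight $2r-N$.
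\end{cor}
\begin{proof}
The eigenvalues of such an operator $\Lambda-\lambda L$ are of the form $k\sqrt{-\lambda}$ with $|k|\le N$. But $\partial$ has the eigenvalue $(4n+2)\sqrt{-\lambda}$ in $\HP^n_\lambda$, and $22\sqrt{-\lambda}$ in $\OP^2_\lambda$. This proves the last assertion.

A block \eqref{eq:ST} has the simple weights $-a/2,-a/2+1,\dots,a/2$. Since $\partial$ is diagonalizable with integer weights, a basis of blocks exists exactly when $m_0\ge m_1\ge\cdots$. This fails in $\OP^2_\lambda$.

For $\HP^n_\lambda$, let $c_j^m$ be the coefficient of $w^j$ in $A_m$ minus that of $w^{j+1}$. Then $c^m_{-1-j}=-c^m_j$. The classical generating function for the covariants of the binary quartic is
\[
\sum_{m,j\ge0}c_j^ms^mw^j=\frac{1+s^3w^3}{(1-s^2)(1-s^3)(1-sw^2)(1-s^2w^2)}.
\]
Let $\iota(k)$ be the number of ways to write $k=2a+3b$ with $a,b\ge0$. Then $c_0^m=\iota(m)$, $c_1^m=0$, $c_2^m=\iota(m-1)+\iota(m-2)$ and $c_3^m=\iota(m-3)$. By \eqref{eq:trace}, for $j\geq0$,
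\[
m_j-m_{j+1}=c^m_{j-3}+c^m_{j+3}+c^{m-1}_{j-1}+c^{m-1}_j+c^{m-1}_{j+1}+\varepsilon_j,
\]
where $\varepsilon_j$ is $1$ if $n-j$ is even and nonnegative, and $0$ otherwise. This is clearly nonnegative for $j=1$ and for $j\ge3$. For $j=2$ it is nonnegative because $\iota(m)\le\iota(m-2)+\iota(m-3)$ when $m\geq1$. Finally,
\[
m_0-m_1=\varepsilon_0-\iota(n-3)-\begin{cases}1&\text{if }3\mid n-2,\\0&\text{otherwise.}\end{cases}
\]
This is negative for odd $n$. It is also negative for even $n\ge12$, where $\iota(n-3)\ge2$. For $n=2,4,6,8,10$ it equals $0,1,0,-1,0$.
\end{proof}

\subsection{The exceptional spheres}
Two more curved isotropic spaces are obtained by letting $G_2$ and $Spin(7)$ act on the unit spheres $S^6$ and $S^7$. Their integral geometry was determined by Solanes and Wannerer \cite{SW}. The spaces of invariant valuations have dimensions $\dim\Val^{SU(3)}=12$ and $\dim\Val^{G_2}=10$ \cite{BeS,BeG}. The following determines $\T_t$ on them up to conjugacy.

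\begin{prop}
On $(S^6,G_2)$, the operator $\partial$ is diagonalizable, with simple eigenvalues $\pm5i$ and double eigenvalues $\pm3i,\pm i,0$. On $(S^7,Spin(7))$, it has simple eigenvalues $\pm6i,\pm4i$, two-dimensional eigenspaces for $\pm2i$, and a Jordan block of size two at $0$.
\end{prop}
\begin{proof}
The geodesic flow on $G/H$ is right translation by the one-parameter subgroup that centralizes $H$ and rotates the plane of the geodesic with unit speed. So Proposition \ref{prop:euler} applies. We list eigenvalues divided by $i$.

For $S^6$ we have $H=SU(2)$. By the root decomposition, the complexified contact hyperplane is $(\C^2\otimes U_4)\oplus U_2$. Here $U_4$ has eigenvalues $\pm\frac12,\pm\frac32$, and $U_2$ has $\pm1$. In terms of Schur functors,
\[
\A^5=\mathbb S_{2,2}U_4\otimes U_2,\qquad\A^4=\mathbb S_{2,2}U_4\oplus\operatorname{Sym}^2U_4.
\]
The eigenvalues $1,\dots,5$ have multiplicities $7,4,4,1,1$ in $\A^5$ and $5,4,2,1,0$ in $\A^4$.

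For $S^7$ we have $H=SU(3)$. The contact hyperplane is the sum of $\C^3\otimes U'$ and its dual, where $U'$ has eigenvalues $\frac23,-\frac43$. So
\[
\A^6=\operatorname{End}(\operatorname{Sym}^3U')\oplus\operatorname{End}(U')\oplus(\det U')^{3}\oplus(\det U')^{-3},
\]
and $\A^5$ is the sum of $\mathbb S_{3,1}U'\otimes U'^*$ and its dual. The eigenvalues $2,4,6$ have multiplicities $5,2,1$ in $\A^6$ and $3,1,0$ in $\A^5$.

This gives the nonzero spectrum, and it leaves a generalized kernel of dimension two in both cases. On $S^6$, $\partial$ is diagonalizable by the Chern--Gauss--Bonnet argument of Lemma \ref{lema:lambda}. On $S^7$, the $SO(8)$-invariant valuations already contain a Jordan block of size two at $0$ \cite[\S6.3]{ST}.
\end{proof}

\end{document}
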